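\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\CC}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\pD}{{}^{\mathfrak p}\!D}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Topology of the spaces of $k$-differentials with prescribed singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$k$-differential, Stratum, Residue, Connected component, Lefschetz theorem}

\begin{document}
\maketitle

\section*{Abstract}
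Fix the orders of the zeros and poles of a primitive $k$-differential, $k\geq2$, together with its $k$-residues. Gendron and Tahar determined when such a differential exists. We study the space of all of them. When at least five of the orders are not divisible by $k$, we classify its connected components, in every genus and for every value of the $k$-residues. The number five is optimal. For non-resonant $k$-residues, the classification holds in all strata with $g\geq2$ and $k\geq3$. These results come from a Lefschetz theorem, which compares the cohomology of this space with that of the stratum.

\section*{Résumé}
Nous étudions l'espace des $k$-différentielles primitives dont les ordres et les $k$-résidus sont fixés. Si au moins cinq ordres ne sont pas divisibles par $k$, nous classons ses composantes connexes, en tout genre et pour tous les $k$-résidus. Pour des $k$-résidus non résonants, la classification vaut dans toutes les strates telles que $g\geq2$ et $k\geq3$. Ces résultats découlent d'un théorème de type Lefschetz.

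\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{$k$-differential} on a compact Riemann surface $X$ of genus $g$ is a non-zero meromorphic section $\xi$ of $K_X^{\otimes k}$. It is called \emph{primitive} when it is not a power of a differential of lower order. Up to a change of coordinate, its germ at a point is determined by its order and, at a pole of order divisible by $k$, by its $k$-residue \cite{BCGGM}.

Gendron and Tahar found which collections of these local invariants occur, for $k=1$ in \cite{GT1}, for $k=2$ in \cite{GT2} and for $k\geq3$ in \cite{GT}. This article is about the corresponding uniqueness problem.

\begin{center}
\emph{When can two $k$-differentials with the same local invariants be deformed into one another without changing these invariants?}
\end{center}

The question arises in the description of the boundary of strata, whose pieces are cut out by conditions on residues \cite{BCGGM,CMZ}. If the residues are allowed to vary, it is the classification of the components of strata, recently completed by Apisa and Aygun \cite{AA} after work of Kontsevich--Zorich, Lanneau, Boissy and Chen--Gendron.

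With conditions on the residues, the classifications we know of concern $k=1$. Lee treated the case where all residues vanish \cite{Lee}, and Lee and Wong the case where given partial sums vanish \cite{LW}. Chen, Gendron, Prado and Tahar treated generic residues in genus zero \cite{CGPT1}. For $k\geq2$, the same four authors counted the solutions when there are finitely many \cite{CGPT2}. Chen, Mullane, Salter and Tahar study the residual map as a stratified fibration \cite{CMST}.

\subsection{Definitions.}
Let $k\geq2$, and let $\mu$ be a list of non-zero integers with sum $k(2g-2)$. The stratum $\Omega^k\mathcal M_g(\mu)$ parametrizes primitive $k$-differentials with labelled singularities of orders $\mu$. We assume that it is not empty. As in \cite{GT}, a singularity is a \emph{zero} if its order is greater than $-k$, and a \emph{pole} otherwise.

A pole of order divisible by $k$ is called \emph{residual}. We denote the residual poles by $P_1,\dots,P_{p+s}$ and their orders by $-k\ell_i$, where $\ell_i\geq2$ for $i\leq p$ and $\ell_i=1$ for $i>p$. We assume $p+s\geq1$, and we let $n$ be the number of other singularities. For $R\in\CC^p\times(\CC^*)^s$, the \emph{isoresidual fibre}
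\[
\cF_R\subset\Omega^k\mathcal M_g(\mu)
\]
is the set of differentials with $k$-residues $R$. It is empty or is an orbifold of dimension $2g-2+n$. The configuration $R$ is \emph{resonant} if $\sum_{i\in I}r_i=0$ for some non-empty set $I$ and some $k$-th roots $r_i$ of the $R_i$.

Let $\nu$ be the number of entries of $\mu$ that are not divisible by $k$. Partition them into as many blocks as possible, each with sum divisible by $k$. The \emph{defect} of $\mu$ is
\[
\delta=\nu-(\text{number of blocks}).
\]
Each block has at least two elements, so $\delta\geq\nu/2$. Thus $\delta\geq2$ exactly when $\nu\geq3$, and $\delta\geq3$ as soon as $\nu\geq5$. Finally, let $D$ be the greatest common divisor of the entries of $\mu$ that are different from $-k$.

\subsection{Connected components.}

\begin{thm}\label{thm:main}
Suppose that $\delta\geq3$, which is the case if at least five orders are not divisible by $k$. For every $R\in\CC^p\times(\CC^*)^s$, the number of connected components of $\cF_R$ is as follows.
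\begin{itemize}
\item[i)] If $g\geq2$, it is two when $k$ is odd and $D$ is even, and one otherwise.
\item[ii)] If $g=1$ and $s>0$, it is as in i). If $g=1$ and $s=0$, it is the number of positive divisors of $D$ prime to $k$.
\item[iii)] If $g=0$, it is $D$ when $s=2$, two when $s\geq3$ and $D$ is even, and one otherwise.
\end{itemize}
\end{thm}

For $s\leq1$, the proof shows that each component of the stratum contains exactly one component of $\cF_R$. For $s\geq2$, the additional invariant records how the cylinders at the poles of order $-k$ wind with respect to one another. Its analogues for $k=1$ appear in \cite{Boi,CGPT1}.

\begin{cor}\label{cor:GRC}
Suppose that $\delta\geq3$, and that $s\leq1$ or $\cF_R$ is connected according to Theorem~\ref{thm:main}. Let $V\subset\CC^p\times(\CC^*)^s$ be any irreducible subvariety. In each component of the stratum, the differentials with $k$-residues in $V$ form a non-empty irreducible subvariety.
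\end{cor}

This applies to the vanishing of sums of roots of $k$-residues, as in the global $k$-residue condition of \cite{BCGGM}. Here is a concrete instance in genus zero. Let $\alpha_1,\dots,\alpha_n$ be $n\geq5$ non-integral rational numbers with sum $2p-2$. The configurations of distinct points $z_1,\dots,z_n,x_1,\dots,x_p\in\CC$ satisfying the Stieltjes--Bethe equations
\[
\sum_{j=1}^n\frac{\alpha_j}{x_i-z_j}=\sum_{l\neq i}\frac{2}{x_i-x_l},\qquad 1\leq i\leq p,
\]
form an irreducible variety. Indeed, these equations say that $\prod(z-z_j)^{\alpha_j}\prod(z-x_i)^{-2}dz$ has no residue at the $x_i$.

Away from the resonances, much less is needed.

\begin{thm}\label{thm:nonres}
Suppose that $\nu\geq3$, or that $g\geq2$ and $k\geq3$. Then every $\cF_R$ meets every component of the stratum. If $R$ is not resonant, the number of components of $\cF_R$ is the one given in Theorem~\ref{thm:main}.
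\end{thm}

The existence part recovers, by a different method, the surjectivity theorems of \cite{GT} for $g\geq2$, and for $g=0$ with $\nu\geq3$. The next statement shows that five cannot be replaced by four, however large the genus.

\begin{prop}\label{prop:sharp}
For all $g\geq2$ and $k\geq3$, the stratum $\Omega^k\mathcal M_g(1,1,gk-1,gk-1,-2k)$ is connected, but its fibre $\cF_0$ is not.
\end{prop}

We do not classify the components of the resonant fibres when $\delta\leq2$.

\subsection{Cohomology.}
Let $\cC$ be a component of the stratum. Let $\widetilde\cC\to\cC$ be the $(\ZZ/k)^{p+s}$-cover obtained by choosing a local $k$-th root of $\xi$ at each residual pole. The residues of these roots define a map
\[
r=(r_1,\dots,r_{p+s})\colon\widetilde\cC\longrightarrow B=\CC^p\times(\CC^*)^s .
\]
We call $b\in B$ resonant if $(b_1^k,\dots,b_{p+s}^k)$ is.

\begin{thm}\label{thm:lef}
Let $\cS$ be any finite unramified cover of $\widetilde\cC$, and let $b\in B$. Let $F_b\subset\cS$ be the fibre of $r$ over $b$. Let $E_b\supset F_b$ be the locus where $r_i=b_i$ for all $i>p$, so that $E_b=\cS$ if $s=0$.
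\begin{itemize}
\item[i)] The restriction $H^q(E_b,\QQ)\to H^q(F_b,\QQ)$ is bijective for $q<\delta-2$ and injective for $q=\delta-2$. If $b$ is not resonant, this holds with $\delta+1$ in place of $\delta$.
\item[ii)] For $q<\delta-2$, the dimension of $H^q(F_b,\QQ)$ does not depend on $b$.
\end{itemize}
\end{thm}

For example, when $s=0$, taking invariants under $(\ZZ/k)^p$ shows that the residueless locus of $\cC$ has the same rational cohomology as $\cC$ in degrees $q<\nu/2-2$. This range does not shrink as the number of residual poles grows.

\subsection{Organisation of the article.}
We prescribe the residues one at a time. At a pole $P$ of order $-k\ell$, the residue divided by the leading coefficient is a section of the $(\ell-1)$-th power of the cotangent line at $P$. This line bundle is positive, so for $\ell\geq2$ fixing the residue resembles taking a hyperplane section.

The section can fail to be transverse to the boundary when $P$ lies on a subsurface with trivial holonomy, where the residue theorem applies. Such a subsurface contains none of the $\nu$ non-divisible singularities, so it has few moduli. The cotangent line at $P$ sees only these moduli. Hence it contracts the bad locus to codimension at least $\delta$, where it no longer affects cohomology in low degree. The contraction exists after reduction to positive characteristic, by a theorem of Keel.

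Residues were treated as sections of line bundles, for enumerative purposes, by Sauvaget \cite{Sau} and by Chen and Prado \cite{CP}. The positivity of the cotangent line at a pole was used by Chen \cite{Chen} to exclude complete curves from strata. The sheaf-theoretic step adapts the usual proof of the weak Lefschetz theorem from Artin vanishing \cite{BBD}.

Section~\ref{sec:tools} collects the tools. Section~\ref{sec:one} proves Theorem~\ref{thm:lef}. Section~\ref{sec:mono} computes the monodromy of the residues, first in genus zero and then in positive genus. Section~\ref{sec:comp} proves the statements on components.

\subsection{Conventions.}
The residue of a $1$-form is its integral along a small loop. Local statements about orbifolds refer to orbifold charts. Cohomology has coefficients of characteristic zero, so it can be computed on coarse spaces. In a nodal degeneration, we identify a subcurve with the corresponding subsurface of a nearby smooth surface.

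\section{Toolbox}\label{sec:tools}

\subsection{Periods and components of strata}\label{sec:periods}
Away from the singularities, the local $k$-th roots $\omega$ of $\xi$ span a local system of rank one. Its monodromy is the \emph{holonomy} of $\xi$. It is not trivial, since $\xi$ is primitive and $k\geq2$.

Let $W$ be the group $H_1(X\setminus\text{poles},\text{zeros})$ with coefficients in the dual local system. Equivalently, $W$ is an eigenspace in the homology of the canonical cover. The periods of $\omega$ on $W$ are local coordinates on the stratum, which has dimension $2g-2+n+p+s$ \cite{BCGGM}.

On $\widetilde\cC$, a small loop around $P_i$ defines $\gamma_i\in W$ with period $r_i$. A relation between the $\gamma_i$ would be the boundary of a flat section defined on the whole surface. So the $\gamma_i$ are independent, and \emph{$r$ is a submersion}. We denote by $\Pi$ the span of the $\gamma_i$, and by $\Pi_J$ the span of those with $i\in J$. For $\gamma=\sum c_i\gamma_i$ and $b\in B$, we write $r(\gamma)=\sum c_ir_i$ and $b(\gamma)=\sum c_ib_i$.

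A smooth loop $\alpha$ avoiding the singularities has a \emph{winding number} $w(\alpha)\in\ZZ$, which counts the turning of its tangent in units of $2\pi/k$. Modulo $k$, it gives the holonomy along $\alpha$. We use the following classification.
\begin{itemize}
\item In genus zero, the stratum is connected, and $\gcd(\mu,k)=1$.
\item In genus one, with at least three singularities, the components are classified by the rotation number $\gcd(\mu,w(\alpha),w(\beta))$, where $(\alpha,\beta)$ is a symplectic basis. Its possible values are the divisors of $\gcd(\mu)$ prime to $k$ \cite{CG}, \cite[Section~6.1]{GT}.
\item If $g\geq2$ and there is a pole, there is exactly one non-hyperelliptic component, unless $k$ is odd and all orders are even. In that case there are two, distinguished by the Arf invariant $\sum(w(\alpha_j)+1)(w(\beta_j)+1)\bmod 2$ \cite[Theorem~1.1]{AA}.
\end{itemize}
A hyperelliptic component has at most four singularities, and it has a residual pole only if $k=2$ \cite{CG}, \cite[Section~6.1]{GT}. As $\nu$ is even for $k=2$, no such component occurs under the hypotheses of Theorem~\ref{thm:nonres}.

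\subsection{A compactification}
Fix a finite unramified cover $\cS$ of $\widetilde\cC$, possibly disconnected. We start from the multi-scale compactification of the projectivized stratum \cite{MS,CMZ}. It is a smooth proper Deligne--Mumford stack with normal crossing boundary. It maps to the moduli space $\Mbar$ of stable curves with all singularities marked.

At a boundary point, the components of the curve are arranged in levels. Near this point, each level $j$ has a monomial $\sigma_j$ in the equations of the boundary, such that $\omega/\sigma_j$ has a non-zero limit on each component of level $j$. The monomial of a level divides those of the lower levels. A node joining two levels is a zero of the upper component and a pole of the lower one. A node within a level is called horizontal, and is a pole of order $-k$ on both sides.

We must also record the size of the differential. Write a point of the unprojectivized space as $\lambda\omega$ with $\lambda\in\CC^*$, and put $\lambda_j=\lambda\sigma_j$. Take the closure of the graph of the functions $\lambda_j$, viewed as maps to $\PP^1$. This is a toric modification, independent of the local choices. Its normalization in $\cS$ is a compactification $\overline\cS$ of $\cS$. Along each of its strata $S$, the following properties hold.

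\begin{itemize}
\item[(C1)] The pair $(\overline\cS,\cS)$ is étale locally the product of a toric pair with $S$. Any functions whose differentials along $S$ are independent can be taken among the coordinates of the second factor.
\item[(C2)] Each level is \emph{large} ($\lambda_j=\infty$), \emph{finite} ($\lambda_j\in\CC^*$) or \emph{small} ($\lambda_j=0$), in this order from the top down. At most one level is finite, and for it we normalize $\lambda_j=1$. Let $T_j$ be the vector space of periods of the limit differential at level $j$. Locally, $S$ is the product of $T_j$ for the finite level and of the $\PP(T_j)$ for the other levels.
\item[(C3)] Let $W_{<j}\subset W$ be the span of the cycles in the subsurface $X_{<j}$ of levels less than $j$. The dual $T_j^*$ is the subspace of $W/W_{<j}$ spanned by the cycles of level $j$ that cross no horizontal node.
\end{itemize}
Property (C3) is the homological form of the global residue condition \cite[Section~4]{Ben}, applied to an eigenspace of the canonical cover. Excision gives an inclusion
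\begin{equation}\label{eq:exc}
W/W_{<j}\ \subset\ \bigoplus_\Sigma H_1(\Sigma\setminus\text{poles},\ \text{zeros}\cup\partial\Sigma),
\end{equation}
where $\Sigma$ runs over the connected components of $X_{\geq j}$ and the coefficients are twisted.

We put $\Pi_{<j}=\Pi\cap W_{<j}$ and define $\Pi_{\leq j}$ likewise. The \emph{level} of a non-zero $\gamma\in\Pi$ is the lowest $j$ such that $\gamma\in\Pi_{\leq j}$.

\begin{lem}\label{lem:filt}
The space $\Pi_{<j}$ is spanned by the $\gamma_i$ with $P_i\in X_{<j}$, together with one element
\[
\gamma_\Sigma=\sum_{P_i\in\Sigma}\varepsilon_i\gamma_i,\qquad \varepsilon_i^k=1,
\]
for each component $\Sigma$ of $X_{\geq j}$ with trivial holonomy. If $\gamma\in\Pi_{\leq j}$, then $r(\gamma)/\lambda_j$ is holomorphic near $S$, and on $S$ it is given by the class of $\gamma$ in $T_j^*$.
\end{lem}

\begin{proof}
A combination of loops around poles vanishes in the summand $\Sigma$ of \eqref{eq:exc} if and only if it is the relative boundary of a flat section on $\Sigma$. A non-zero flat section exists exactly when $\xi$ has a $k$-th root on $\Sigma$. This root differs from the chosen local roots by roots of unity, which gives $\gamma_\Sigma$.

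Since $\gamma_\Sigma$ is homologous to a cycle on $\partial\Sigma$, every element of $\Pi_{\leq j}$ is a combination of loops around poles and nodes drawn on components of level at most $j$. The differential divided by $\lambda_j$ extends holomorphically along such loops.
\end{proof}

\subsection{Closures of isoresidual loci}
For $J\subset\{1,\dots,p+s\}$ and $b\in B$, let $Y_J\subset\cS$ be defined by $r_i=b_i$ for $i\in J$. Let $\overline Y_J$ be its closure in $\overline\cS$.

\begin{lem}\label{lem:closure}
Let $S$ be a stratum of $\overline\cS$. If $b(\gamma)\neq0$ for some $\gamma\in\Pi_J$ of small level, then $\overline Y_J$ does not meet $S$.

Otherwise, choose a basis of $\Pi_J$ adapted to the filtration by levels. Near $S$, the closure $\overline Y_J$ is cut out by the holomorphic functions
\begin{equation}\label{eq:h}
\frac{r(\gamma)-b(\gamma)}{\lambda_{j}},
\end{equation}
where $\gamma$ runs over this basis and $j$ is the level of $\gamma$. Their differentials along $S$ are independent at their common zeros. In particular, $(\overline Y_J,Y_J)$ satisfies \textup{(C1)}.
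\end{lem}

\begin{proof}
The first claim holds because $r(\gamma)$ vanishes on $S$ when $\gamma$ has small level.

In the second case, the functions \eqref{eq:h} are holomorphic by Lemma~\ref{lem:filt}. By (C3), those of level $j$ restrict to independent linear forms on $T_j$, shifted by constants if $j$ is finite. By (C2), they meet transversally on $S$. By (C1), their zero set is locally the product of a toric germ with a smooth variety. It is therefore the closure of its intersection with $\cS$, which is $Y_J$.
\end{proof}

The next consequence is a weak form of the fibration property that is the subject of \cite{CMST}. See also \cite[Section~2.4]{GT}.

\begin{cor}\label{cor:fib}
All the fibres $F_b$ with $b$ non-resonant have the same number of connected components.
\end{cor}

\begin{proof}
Let $B^\circ$ be the set of non-resonant points, which is connected. Consider the closure of the graph of $r$ in $\overline\cS\times B^\circ$.

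Suppose that $\Pi$ has an element of small level along $S$. By Lemma~\ref{lem:filt}, it has one whose coefficients are zero or $k$-th roots of unity. No $b\in B^\circ$ vanishes on it, so the closure misses $S\times B^\circ$.

Along the other strata, the equations \eqref{eq:h} depend holomorphically on $b$ and remain transverse. Thus the closure is proper over $B^\circ$ and, together with its boundary, is locally a product over $B^\circ$. The number of components of $F_b$ is therefore locally constant.
\end{proof}

\subsection{The cotangent line at a marked point}
Let $\psi_P$ be the cotangent line bundle on $\Mbar$ at a marked point $P$.

\begin{thm}[Keel \cite{Keel}]\label{thm:keel}
Over an algebraically closed field of positive characteristic, some positive power of $\psi_P$ is generated by its global sections. The resulting morphism has finite fibres on the locus of smooth curves.
\end{thm}

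A closed boundary stratum of $\Mbar$ is the image of a product of proper connected moduli spaces, one for each component of the curve. On this product, $\psi_P$ is pulled back from the factor of the component $X_P$ containing $P$. Hence, on a boundary stratum, \emph{the sections of the powers of $\psi_P$ depend only on the pointed curve $X_P$}.

\section{Prescribing one more residue}\label{sec:one}

In this section we fix $b\in B$, a set of indices $J$ and an index $i\notin J$. We put
\[
P=P_i,\qquad \ell=\ell_i,\qquad Y=Y_J,\qquad Z=Y_{J\cup\{i\}},\qquad d=\dim Y .
\]
We may assume that $Y$ is not empty. Note that
\begin{equation}\label{eq:d}
d\ \geq\ 2g-1+n\ \geq\ \delta .
\end{equation}

Near a point of $\overline Y$, let $j$ be the level of the component $X_P$. Put $u=(r_i-b_i)/\lambda_j$ if $j$ is large, and $u=r_i-b_i$ otherwise. These local equations agree up to units. They define a divisor $H\subset\overline Y$ with $H\cap Y=Z$.

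We call a point of $H$ \emph{transverse} if, étale locally, $(\overline Y,Y)$ is the product of a pair with the affine line, and $u$ is the projection to the line. All points of $Z$ are transverse. Let $G$ be the closure of the set of non-transverse points.

\subsection{Obstruction to transversality}

\begin{lem}\label{lem:bad}
Let $S$ be a stratum containing a non-transverse point of $H$. Suppose that the level $j$ of $X_P$ is not small.
\begin{itemize}
\item[i)] If $j$ is finite, then $b$ is resonant. Along $H\cap S$, the pointed curve $X_P$ with its differential depends on at most $d-\delta$ parameters.
\item[ii)] If $j$ is large, then along $H\cap S$ the pointed curve $X_P$ depends on at most $d-\delta-1$ parameters.
\end{itemize}
\end{lem}

\begin{proof}
\textbf{The pole lies on a translation subsurface.}
Suppose that $\gamma_i\notin\Pi_J+\Pi_{<j}$. Then the linear form $\gamma_i$ on $T_j$ is independent of those appearing in Lemma~\ref{lem:closure}. By (C1), all points of $H\cap S$ would be transverse. Hence
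\begin{equation}\label{eq:bad}
\gamma_i\in\Pi_J+\Pi_{<j}.
\end{equation}
Let $\Sigma$ be the component of $X_{\geq j}$ containing $P$. By \eqref{eq:bad} and Lemma~\ref{lem:filt}, it has trivial holonomy, and all its poles have indices in $J\cup\{i\}$.

If $j$ is finite, then $r(\gamma_\Sigma)$ vanishes on $S$ and equals $b(\gamma_\Sigma)$ on $H\cap S$. So $b$ is resonant.

\textbf{Counting the moduli of $X_P$.}
Let $h$ be the genus of $\Sigma$. Let $z$ be the number of its zeros plus the number of its boundary circles. Since $\Sigma\neq X$, we have $z\geq1$.

The component $X_P$ with its differential is locally determined by its periods on the span $V\subset T_j^*$ of its cycles. The space $V$ lies in the summand $\Sigma$ of \eqref{eq:exc}. Modulo the loops around poles, this summand has dimension $2h+z-1$.

By \eqref{eq:bad}, an element of $V$ that is a combination of loops around poles of $\Sigma$ is the class of an element of $\Pi_J\cap\Pi_{\leq j}$. By Lemma~\ref{lem:closure}, its period is constant on $\overline Y\cap S$, and is zero if $j$ is large. So there are at most $2h+z-1$ parameters in case i). In case ii) the conditions are homogeneous, and scaling the differential does not change the curve. This leaves at most $2h+z-2$ parameters.

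\textbf{Euler characteristic.}
Puncture $X$ at the $n$ singularities that are not residual poles, and cut it along $\partial\Sigma$. The total value of $-\chi$ is $2g-2+n$, and $\Sigma$ contributes $2h-2+z$.

Let $\Sigma'$ be another piece. It has at least one boundary circle. It also contains a zero. Indeed, a lowest component of $\Sigma'$ has level less than $j$, so all its nodes are poles. On the other hand, the sum of the numbers $(\text{order}+k)$ over the special points of a stable component is positive.

Let $\nu'$ be the number of non-divisible singularities in $\Sigma'$. The contribution of $\Sigma'$ is then at least $\max(\nu'-1,0)$. The holonomy is trivial along $\partial\Sigma'$, so the sum of these $\nu'$ orders is divisible by $k$. No non-divisible singularity lies in $\Sigma$. The pieces $\Sigma'$ therefore define a partition as in the definition of the defect, and together they contribute at least $\delta$. Using \eqref{eq:d}, we get
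\[
2h+z-1\ \leq\ 2g-1+n-\delta\ \leq\ d-\delta.\qedhere
\]
\end{proof}

\subsection{Contraction of the obstruction}
Put $\delta'=\delta$ if $b$ is resonant, and $\delta'=\delta+1$ otherwise.

We spread out $\overline Y$, its strata, $H$, $G$, the function $r_i$ and the map to $\Mbar$ over a finitely generated subring of $\CC$. We then pass to the geometric fibre at a closed point of a suitable dense open subset of its spectrum. This is the standard procedure of \cite[Section~6.1]{BBD}.

We may assume that the characteristic is prime to the orders of all stabilizers. We may also assume that transversality outside $G$ and the dimension bounds of Lemma~\ref{lem:bad} persist, because they are algebraic conditions. By generic base change, the $l$-adic cohomology groups below and the maps between them agree with those over $\CC$. The same is true for the stalks and vanishing cycles of the direct image of the constant sheaf under $r_i\colon Y\to\mathbb A^1$, which is tamely ramified on such a fibre. It therefore suffices to prove Propositions~\ref{prop:high} and~\ref{prop:cyl} after this specialization.

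\begin{lem}\label{lem:contr}
After specialization, there are a morphism $\varphi$ from $\overline Y$ onto a projective variety $\widehat Y$ and a Cartier divisor $\widehat H\subset\widehat Y$ with the following properties.
\begin{itemize}
\item[i)] The morphism $\varphi$ has finite fibres on $Y$, and $\varphi^{-1}(\widehat H)=H$ as sets.
\item[ii)] We have $\dim\varphi(G)\leq d-\delta'$.
\item[iii)] If $\ell\geq2$, then $\widehat H$ is a hyperplane section. If $\ell=1$, then $r_i$ induces a morphism $\widehat Y\to\PP^1$, and $\widehat H$ is its fibre over $b_i$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose first that $\ell\geq2$. The leading coefficient $a$ of the chosen root at $P$ is a nowhere vanishing section of $\psi_P^{1-\ell}$ on $Y$. Near the boundary, $a/\lambda_j$ is a local generator of this bundle.

By Theorem~\ref{thm:keel}, we can choose a basis $\theta_0,\dots,\theta_m$ of the sections of some $\psi_P^{(\ell-1)N}$ that has no common zero. Put
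\[
\varphi=\bigl[\,1:(r_i-b_i)^N:\theta_0a^N:\dots:\theta_ma^N\,\bigr].
\]
Where the level of $P$ is finite or small, all entries are regular and the first one is non-zero. Where it is large, all entries are regular after division by $\lambda_j^N$, and the last $m+1$ have no common zero. So $\varphi$ is a morphism. Let $\widehat H$ be the zero set of the second coordinate.

On $Y$, the value of $\varphi$ determines the pointed curve up to finite ambiguity. It then determines $a$, and hence the differential, up to finite ambiguity. This gives i).

The points where the level of $P$ is small all have the same image. This image lies on $\widehat H$ only if $b_i=0$. In that case $b$ is resonant, and $d-\delta'\geq0$ by \eqref{eq:d}. On the other sets $H\cap S$, the map $\varphi$ depends only on $X_P$ with its differential if the level is finite, and only on $X_P$ if it is large. So ii) follows from Lemma~\ref{lem:bad}.

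If $\ell=1$, then $r_i/\lambda_j$ is a unit, and $r_i$ extends to a morphism $\overline Y\to\PP^1$. Its fibre over $b_i\in\CC^*$ is $H$, and the level of $P$ is finite along $H$. Let $\varphi$ be the product of $r_i$ with the morphism of Theorem~\ref{thm:keel}. The same arguments apply.
\end{proof}

We use the middle perverse $t$-structure, and write $\pD^{\geq m}$ for the complexes in perverse degrees at least $m$. The following facts are standard \cite[Sections~2.2, 4.1 and~4.4]{BBD}.
\begin{itemize}
\item[(P1)] Direct image by a quasi-finite morphism preserves $\pD^{\geq m}$.
\item[(P2)] Restriction to a Cartier divisor maps $\pD^{\geq m}$ to $\pD^{\geq m-1}$. So does the unshifted vanishing cycle functor.
\item[(P3)] On an affine variety, an object of $\pD^{\geq m}$ has no compactly supported cohomology in degrees less than $m$.
\item[(P4)] An object of $\pD^{\geq m}$ whose support has dimension at most $e$ has no cohomology in degrees less than $m-e$.
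\end{itemize}

Let $K$ be the derived direct image of the constant sheaf under $Y\to\widehat Y$. Since $Y$ is smooth of dimension $d$, (P1) gives $K\in\pD^{\geq d}$.

\begin{lem}\label{lem:bc}
The natural map $H^q(\widehat H,K)\to H^q(Z)$ is bijective for $q<\delta'-2$ and injective for $q=\delta'-2$.
\end{lem}

\begin{proof}
Let $K'$ be the derived direct image of the constant sheaf under $Z\to\widehat H$. Let $M$ be the cone of the base change map $K|_{\widehat H}\to K'$. Both terms belong to $\pD^{\geq d-1}$, by (P2) and (P1). Thus $M\in\pD^{\geq d-2}$.

By proper base change, $M$ is the direct image under $\varphi$ of the analogous cone on $H$. That cone vanishes at transverse points, by the product structure. So $M$ is supported on $\varphi(G)$. By (P4), it has no cohomology in degrees less than $(d-2)-(d-\delta')=\delta'-2$. The long exact sequence gives the result.
\end{proof}

\subsection{The pole has order strictly less than $-k$}

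\begin{prop}\label{prop:high}
If $\ell\geq2$, the restriction $H^q(Y)\to H^q(Z)$ is bijective for $q<\delta'-2$ and injective for $q=\delta'-2$.
\end{prop}

\begin{proof}
The variety $\widehat Y\setminus\widehat H$ is affine. By (P3), the map
\[
H^q(Y)=H^q(\widehat Y,K)\longrightarrow H^q(\widehat H,K)
\]
is bijective for $q<d-1$ and injective for $q=d-1$. By \eqref{eq:d}, we have $\delta'-2\leq d-1$. Composing with the map of Lemma~\ref{lem:bc} proves the claim.
\end{proof}

\subsection{The pole has order $-k$}

\begin{prop}\label{prop:cyl}
Suppose that $\ell=1$. Let $U\subset Y$ be the preimage under $r_i$ of a sufficiently small disc centred at $b_i$. Let $Z'\subset U$ be a fibre of $r_i$ other than $Z$.
\begin{itemize}
\item[i)] The map $H^q(U)\to H^q(Z)$ is bijective for $q<\delta-2$ and injective for $q=\delta-2$.
\item[ii)] The map $H^q(U)\to H^q(Z')$ is bijective for $q<\delta-1$.
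\end{itemize}
\end{prop}

\begin{proof}
The group $H^q(U)$ is the stalk at $b_i$ of the $q$-th direct image of the constant sheaf under $r_i$. By proper base change, it is identified with $H^q(\widehat H,K)$. So i) follows from Lemma~\ref{lem:bc}.

The cone of the map in ii) is computed by the vanishing cycles $\Phi K$ on $\widehat H$. Vanishing cycles commute with the proper map $\varphi$, and they are zero at transverse points. So $\Phi K$ is supported on $\varphi(G)$. By (P2), it belongs to $\pD^{\geq d-1}$. By (P4), it has no cohomology in degrees less than $\delta-1$.
\end{proof}

From now on we work over $\CC$ again.

\begin{proof}[Proof of Theorem~\ref{thm:lef}]
Starting from $E_b$, impose the conditions $r_i=b_i$ for $i=1,\dots,p$ in turn. Proposition~\ref{prop:high} applies at each step, which proves i).

Now let $i>p$, and let $J$ consist of the other indices greater than $p$. For $q<\delta-2$, Proposition~\ref{prop:cyl} shows that the groups $H^q(E_b)$ form a local system as $b_i$ alone varies in $\CC^*$. Any two points of $(\CC^*)^s$ can be joined by changing one coordinate at a time. Together with i), this proves ii).
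\end{proof}

\section{Monodromy of the residues}\label{sec:mono}

Let $\widehat\cC\to\cC$ be the cover obtained by choosing a local root of $\xi$ at $P_i$ for $i\leq p$, and a logarithm of the $k$-residue $R_i$ for $i>p$. It is the pullback of $\widetilde\cC$ to the universal cover of $B$. Its group is $(\ZZ/k)^p\times\ZZ^s$, with standard generators $e_1,\dots,e_{p+s}$.

Let $\Gamma$ be the quotient of this group by the image of $\pi_1(\cC)$. It acts simply transitively on the components of $\widehat\cC$. The loop $e^{it}\xi$, $0\leq t\leq2\pi$, gives the relation $\sum e_i=0$ in $\Gamma$.

\subsection{Genus zero}

\begin{lem}\label{lem:mono0}
If $g=0$, then $e_i=0$ in $\Gamma$ for $i\leq p$. The group $\Gamma$ is trivial if $s\leq1$. It is $\ZZ/D$ if $s=2$, and $\ZZ/\gcd(D,2)$ if $s\geq3$.
\end{lem}

\begin{proof}
Write $\xi=c\prod(z-z_l)^{m_l}(dz)^k$. The group $\pi_1(\cC)$ is generated by the rotation of $c$ and by the loops in which one singularity turns around another.

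Turning $P_i$ around a singularity of order $m$ that is not a residual pole gives the relation $me_i=0$. Turning $P_i$ around $P_l$ gives $k\ell_le_i+k\ell_ie_l=0$. The loops involving no residual pole give nothing.

Since $\gcd(\mu,k)=1$, we get $e_i=0$ for $i\leq p$. Since $D$ is prime to $k$, the remaining relations are
\[
De_i=0,\qquad e_i+e_l=0\quad(i\neq l),\qquad \sum e_i=0,
\]
where the indices are greater than $p$. This settles the cases $s\leq2$. For $s\geq3$, all these $e_i$ are equal and $\Gamma=\ZZ/\gcd(D,2,s)$. Finally, $D$ divides $k(s-2)$, so $s$ is even when $D$ is.
\end{proof}

\subsection{Genus at least one}\label{sec:twolevel}
We use differentials with one component on the top level and one on the bottom. At each node, the orders are $\kappa-k$ above and $-\kappa-k$ below, for some $\kappa\geq1$. If the top component contains a marked pole or is primitive, the global $k$-residue condition is empty and the differential can be smoothed \cite{BCGGM}.

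The vanishing cycle of a node has winding number $\pm\kappa$. Turning the gluing at that node by the angle $2\pi/k$ changes by one the winding number of a curve that crosses the node once.

Let $L$ be the least common multiple of the numbers $\kappa$. Multiplying the bottom differential by $e^{it}$, for $0\leq t\leq2\pi L$, gives a closed loop of smoothings. If it lies in $\cC$, we obtain
\begin{equation}\label{eq:rel}
L\sum_{P_i\text{ below}}e_i=0,\qquad\text{and hence}\qquad L\sum_{P_i\text{ above}}e_i=0 .
\end{equation}

\begin{lem}\label{lem:mono1}
Suppose that $g\geq1$ and that the hypotheses of Theorem~\ref{thm:nonres} hold. Then $e_i=0$ in $\Gamma$ for $i\leq p$. The group $\Gamma$ is $\ZZ/2$ if $s>0$, $k$ is odd and $D$ is even. It is trivial otherwise.
\end{lem}

\begin{proof}
\textbf{One pole on top.}
Place on top a sphere carrying only $P_i$ and two nodes, with $\kappa_1+\kappa_2=k\ell_i$. Place all the other singularities on a bottom component of genus $g-1$. Such a component exists by Section~\ref{sec:periods}.

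Let $\alpha$ be the vanishing cycle of the first node, and let $\beta$ be a curve crossing both nodes once. Then $w(\alpha)=\pm\kappa_1$, and we can prescribe $w(\beta)$ freely. We make the smoothing lie in $\cC$ as follows.
\begin{itemize}
\item If the stratum is connected, any $\kappa_1$ will do, since the choice $w(\beta)=1$ makes the smoothing primitive.
\item If $g=1$ and $\cC$ has rotation number $\rho$, we take $\kappa_1=\rho$ and $w(\beta)=0$. This is possible because $\rho$ divides $\ell_i$.
\item If $g\geq2$ and there are two components, we take $\kappa_1=2$. The smoothing is primitive because $k$ is odd. Changing the parity of $w(\beta)$ changes its Arf invariant.
\end{itemize}
In each case $\kappa_1$ can be chosen prime to $k$, and then so are $\kappa_2$ and $L$. For $i\leq p$, relation \eqref{eq:rel} gives $e_i=0$.

Now suppose that $s>0$. The stratum is then connected. For $i>p$, the choice $(\kappa_1,\kappa_2)=(1,k-1)$ gives $(k-1)e_i=0$. If $k\geq3$, the choice $(2,k-2)$ gives $\lcm(2,k-2)e_i=0$. Hence $e_i=0$ if $k$ is even, and $2e_i=0$ if $k$ is odd. We assume from now on that $k$ is odd.

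\textbf{Collisions.}
Let $i>p$, and take another singularity of odd order $m$. Put both on a sphere, attached by one node to a primitive differential of genus $g$ that has order $m-k$ at the node. Such a differential exists by Section~\ref{sec:periods} or, when it has no pole, by \cite[Theorem~1.3]{GT}.

Here $\kappa=|m|$ is odd. So \eqref{eq:rel} gives $e_i=e_l$ if the second singularity is a pole $P_l$ of order $-k$, and $e_i=0$ otherwise. Thus $\Gamma$ is a quotient of $\ZZ/2$, and it is trivial unless $D$ is even.

\textbf{The parity invariant.}
If $D$ is even, then $s$ is even. Truncate the $s$ half-infinite cylinders and glue their boundaries in pairs. At a point of $\widehat\cC$, the chosen arguments of the $R_i$ specify how the horizontal directions of $\xi$ are interpolated across the seams.

We obtain winding numbers on a closed surface of genus $g+s/2$, all of whose singularities have even order. Their Arf invariant (see \cite[Section~2]{AA}) is locally constant on $\widehat\cC$. A seam has winding number $0$. For $i>p$, the element $e_i$ changes by one the winding number of a curve dual to the corresponding seam. So $e_i$ changes the Arf invariant, and $\Gamma$ is not trivial.
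\end{proof}

By Section~\ref{sec:periods} and Lemmas~\ref{lem:mono0} and~\ref{lem:mono1}, the numbers in Theorem~\ref{thm:main} are the sums of $|\Gamma|$ over the components of the stratum. It remains to prove that $\cF_R\cap\cC$ has $|\Gamma|$ components.

\section{Connected components of the isoresidual fibres}\label{sec:comp}

By the \emph{Stein factorization} of $r\colon\cS\to B$ we mean the normalization $B'$ of $B$ in $\cS$. It is finite over $B$, and the general fibres of $\cS\to B'$ are irreducible.

\subsection{Non-resonant residues}

\begin{lem}\label{lem:stein}
If $\nu\geq3$, then $r\colon\cS\to B$ is surjective and its Stein factorization is unramified.
\end{lem}

\begin{proof}
We have $\delta\geq2$. Impose the residues one at a time. At each step $r_i$ is a submersion on $Y$, so its image is dense. The injectivity in degree zero given by Propositions~\ref{prop:high} and~\ref{prop:cyl} shows that $Z$ is not empty. Hence $r$ is surjective.

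Consider the Stein factorization of $(r_i)_{i>p}\colon\cS\to(\CC^*)^s$. If it were ramified, it would be ramified over a divisor, by purity. A general line in some coordinate direction would meet this divisor transversally. A small loop in that line around an intersection point would then permute the components of the fibre non-trivially. This contradicts Proposition~\ref{prop:cyl}~ii) for $q=0$.

Finally, for non-resonant $b$, Theorem~\ref{thm:lef} identifies the components of $F_b$ with those of $E_b$. So $B'$ is the product of $\CC^p$ with an unramified cover of $(\CC^*)^s$.
\end{proof}

\begin{lem}\label{lem:stein2}
If $g\geq2$ and $k\geq3$, then $r\colon\widetilde\cC\to B$ is surjective and its Stein factorization is unramified.
\end{lem}

\begin{proof}
We create three non-divisible singularities by degeneration. Place on top a sphere carrying all the residual poles and three nodes, with
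\[
\kappa_1+\kappa_2+\kappa_3=k+k\sum\ell_i .
\]
Place the other singularities on a bottom component of genus $g-2$.

If the stratum is connected, take $\kappa_1=\kappa_2=1$. Otherwise $k$ is odd, and we take $\kappa_1=\kappa_2=2$. Turning the gluing at the first node then changes the Arf invariant. In both cases the top differential is primitive, it has $\nu=3$, and it admits a smoothing in $\cC$.

Take $\cS=\widetilde\cC$. The closure of each component of $\cS$ contains a stratum $S$ of this type with finite top level. Fixing the bottom differential up to scale defines a subvariety $S_0\subset S$. It is a finite unramified cover of the space of top differentials with chosen roots. Lemma~\ref{lem:stein} applies to $S_0$.

The map $r$ extends holomorphically near $S$, and it is a submersion along $S$. By (C1), each of its values on $S_0$ is also taken at nearby points of $\cS$. This proves surjectivity.

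By normality, the map $\cS\to B'$ extends across $S$. So each component of $B'$ is dominated by a component of the Stein factorization of some $S_0\to B$. A normal cover dominated by an unramified cover is unramified.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonres}]
Surjectivity is part of Lemmas~\ref{lem:stein} and~\ref{lem:stein2}.

The map $\widetilde\cC\to B'$ has irreducible general fibres, so it is surjective on the fundamental groups of corresponding components. Since $B'$ is unramified, its sheets therefore correspond to the components of the pullback $\widehat\cC$ of $\widetilde\cC$ to the universal cover of $B$. Thus, for general $b$, a choice of logarithms gives a bijection
\begin{equation}\label{eq:pi0}
\pi_0(F_b)\ \xrightarrow{\ \sim\ }\ \pi_0(\widehat\cC).
\end{equation}
By Corollary~\ref{cor:fib}, every non-resonant $F_b$ has $|\Gamma|$ components. For such $b$, no $b_i$ vanishes. So $F_b$ maps isomorphically onto $\cF_R\cap\cC$, where $R_i=b_i^k$.
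\end{proof}

\subsection{Arbitrary residues}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\cS=\widetilde\cC$. Choose $b$ with $b_i^k=R_i$, and let $b'$ be a general point of $B$. Since $\delta\geq3$, Theorem~\ref{thm:lef}, Proposition~\ref{prop:cyl} and \eqref{eq:pi0} give bijections
\[
\pi_0(F_b)\simeq\pi_0(E_b)\simeq\pi_0(E_{b'})\simeq\pi_0(\widehat\cC).
\]
They are all induced by chains of inclusions. The last two are therefore equivariant under $(\ZZ/k)^p$. The first is equivariant under the stabilizer of $b$, which is a subgroup of $(\ZZ/k)^p$.

By Lemmas~\ref{lem:mono0} and~\ref{lem:mono1}, the group $(\ZZ/k)^p$ acts trivially on $\pi_0(\widehat\cC)$. Now $\cF_R\cap\cC$ is the quotient of $F_b$ by the stabilizer of $b$. So it has $|\Gamma|$ components.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:GRC}]
Under these hypotheses $\Gamma$ is trivial. The fibres of the residual map on $\cC$ are thus non-empty, connected and smooth for their reduced structure, hence irreducible. The map is flat, being locally a submersion followed by $k$-th powers. Its restriction over $V$ is then open with irreducible fibres, so the preimage of $V$ is irreducible.
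\end{proof}

\subsection{Four non-divisible singularities}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
The stratum is connected by Section~\ref{sec:periods}, and $\cF_0$ has dimension $2g+2$. We first exhibit a hyperelliptic component of $\cF_0$, of the kind found for $k=1$ in \cite{Lee}.

On the curve $y^2=Q(x)$, where $Q$ is monic of degree $2g+1$ with simple roots, consider
\[
\xi=c\,(x-x_1)(x-x_2)^{gk-1}\Bigl(\frac{dx}{y}\Bigr)^k .
\]
For general $x_1$ and $x_2$, it has the required orders, and its pole $P$ is the point at infinity. A local root at $P$ is the product of $dx/y$ with a single-valued function of $x$. It is anti-invariant under the hyperelliptic involution, so its residue is zero.

Modulo affine changes of $x$, these differentials depend on $(2g+1)+3-2=2g+2$ parameters. Hence $\cF_0$ has a component in which every curve has a hyperelliptic involution that fixes $P$ and permutes the zeros.

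By the proof of Lemma~\ref{lem:stein2}, the closure of $\cF_0$ also contains a stable pointed curve made of two components joined by three nodes. Suppose that this curve lay in the closure of the hyperelliptic component. The involution would extend to it, with a quotient of arithmetic genus zero. It would fix $P$, and so preserve both components. The three nodes would form at least two orbits, and the dual graph of the quotient would contain a cycle. This is a contradiction, so $\cF_0$ has a second component.
\end{proof}

\end{document}
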